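\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb,enumitem,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\uRep}{\underline{\mathrm{Rep}}}
\newcommand{\RepCt}{\uRep(\mathcal C,t)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\setlist[enumerate]{label=(\roman*)}

\begin{document}

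\title[All Interpolating Partition Categories]{Semisimplicity and Negligible Morphisms in All Interpolating Partition Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every category of partitions $\cC$, over any set of colours, we determine the parameters $t$ for which the interpolating category $\RepCt$ is semisimple. Flake and Maa\ss{}en had done this for uncoloured group-theoretical categories. The answer depends only on which of four small partitions per colour lie in $\cC$. It completes the picture for orthogonal easy quantum groups, and it covers all unitary easy quantum groups, although these have not been classified. We deduce it from a result which holds for every non-zero parameter: the ideal of negligible morphisms of $\RepCt$ is generated by negligible morphisms coming from five classical diagram categories. As an application, we settle the linear independence problem for the Ariadne quantum groups of the Cuntz algebras.
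\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article determines when the categories interpolating the representations of easy quantum groups are semisimple, and what their negligible morphisms are when they are not. We first describe the setting and the known results.

\medskip

Banica and Speicher \cite{BS09} attached to each category of partitions $\cC$ a sequence of compact quantum groups, the orthogonal easy quantum groups. Raum and Weber \cite{RW16} finished the classification of these categories. Colouring the points with two colours leads to the unitary easy quantum groups \cite{TW18}, and arbitrary colour sets lead to Freslon's partition quantum groups \cite{Fr17}. Already for two colours the classification is incomplete, see \cite{Ma22} and \cite[Rem.~6.25]{Ma23}.

Giving closed loops a complex value $t$ turns $\cC$ into a Karoubian monoidal category $\RepCt$. For the category of all partitions this is Deligne's $\uRep(S_t)$, which is semisimple exactly for $t\notin\NN_0$ \cite{De07}. Flake and Maa\ss{}en \cite[Thm.~1.1]{FM22} proved the same criterion for all uncoloured \emph{group-theoretical} categories, that is, those closed under coarsening. They proposed the two-coloured case as a further problem. Recently, Flake and Mader \cite{FMa26} extended the criterion to group-theoretical subcategories of Knop's tensor envelopes \cite{Kn07} and constructed abelian envelopes. Closure under coarsening is essential to these results, as it allows M\"obius inversion. Without it, answers are available for particular categories, mostly through explicit Gram determinants \cite{BC10}. To our knowledge, the problem was open even for the uncoloured series $\langle\pi_k\rangle$, $k\geq2$, of Raum and Weber.

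\medskip

We remove all hypotheses on $\cC$. Let us write a one-row partition as a word in which equal symbols mark points of the same block. For a colour $c$ with conjugate $\bar c$, consider
\[
\sigma_c=12,\qquad \varphi_c=1111,\qquad \eta_c=123123,\qquad \chi_c=11221122,
\]
with the points coloured $c,\bar c,c,\bar c,\dots$. These are the double singleton, the four-block, the half-liberating partition and the fat crossing. Set
\[
\cS=\{2\cos(j\pi/l)\mid l\geq2,\ 1\leq j\leq l-1\},\qquad \cS^2=\{s^2\mid s\in\cS\}.
\]
Table~\ref{table} assigns a set $\Sigma_c\subset\CC$ to each colour. Its last two columns are used in Theorem~\ref{thm:B}.

\begin{table}[ht]
\caption{The data attached to a colour $c$.}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l||c|c|c|}
\hline
Condition & $\Sigma_c$ & $\cD_c$ & $t_c$\\ \hline\hline
$\varphi_c,\chi_c\in\cC$ & $\NN_0$ & $P$ & $t$\\ \hline
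$\varphi_c\in\cC$, $\chi_c\notin\cC$ & $\cS^2$ & $NC$ & $t$\\ \hline
$\varphi_c\notin\cC$, $\eta_c,\sigma_c\in\cC$ & $\ZZ$ & $P_2$ or $P_2^*$ & $t-1$\\ \hline
$\varphi_c,\sigma_c\notin\cC$, $\eta_c\in\cC$ & $\ZZ$ & $P_2$ or $P_2^*$ & $t$\\ \hline
$\varphi_c,\eta_c\notin\cC$, $\sigma_c\in\cC$ & $1+\cS$ & $NC_2$ & $t-1$\\ \hline
$\varphi_c,\eta_c,\sigma_c\notin\cC$ & $\cS$ & $NC_2$ & $t$\\ \hline
\end{tabular}
\end{table}

\begin{theorem}[Theorem~\ref{thm:semisimple}]\label{thm:A}
Let $\cC$ be any category of partitions over any set of colours, and let $t\in\CC$. Then $\RepCt$ is semisimple if and only if $t\notin\Sigma(\cC):=\bigcup_c\Sigma_c$.
\end{theorem}

For instance, if $\cC$ is uncoloured and contains a partition with a crossing, then $\Sigma(\cC)$ is $\NN_0$ if $\cC$ contains the four-block, and $\ZZ$ otherwise (Corollary~\ref{cor:orthogonal}). For two conjugate colours exactly six sets occur, one of them being $\NN_0\cup\cS^2$ (Corollary~\ref{cor:unitary}).

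\medskip

Theorem~\ref{thm:A} follows from a statement which also covers the non-semisimple parameters. To each colour we attach one of five classical uncoloured categories $\cD_c$, a parameter $t_c$, and an explicit injective map $\Phi_c$ from the vectors of $\uRep(\cD_c,t_c)$ to those of $\RepCt$ (Definition~\ref{def:local}). Here a \emph{vector} is a linear combination of one-row partitions.

\begin{theorem}[Theorem~\ref{thm:negligible}]\label{thm:B}
For any $\cC$ and any $t\neq0$, the tensor ideal of negligible morphisms of $\RepCt$ is generated by the vectors $\Phi_c(f)$, where $c$ is a colour and $f$ is a negligible vector of $\uRep(\cD_c,t_c)$.
\end{theorem}

For $t\in\NN$, this is a second fundamental theorem of invariant theory for all partition quantum groups. In particular, it decides when the linear maps attached to the partitions in $\cC$ are linearly independent (Corollary~\ref{cor:independent}). This solves a problem raised by Freslon, Gerontogiannis and Skalski \cite{FGS26} (Corollary~\ref{cor:ariadne}).

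\medskip

The proof does not use a description of the partitions in $\cC$. We put a graph on the through-blocks of a projective partition, recording which of them can be joined inside $\cC$. We show that it breaks up into clusters, each of which is governed by some $\cD_c$. The clusters give commuting analogues of Jones--Wenzl idempotents, and their product rules out a minimal counterexample to Theorem~\ref{thm:B}.

Several ingredients come from earlier work. Projective partitions and their factorisations are due to Freslon and Weber \cite{FW16}. Cutting a partition along an interval is a tool of Mang and Weber \cite{MW19}. The case distinction by four-block and double singleton is standard in the classification programme \cite{We13,TW18}. The shift $t\mapsto t-1$ reflects Raum's isomorphism $B_n^+\cong O_{n-1}^+$ \cite{Ra12}. The induction on the number of through-blocks is in the spirit of Wenzl's treatment of Brauer algebras \cite{Wen88}.

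We do not compute the multiplicities of the zeros of the Gram determinants, and we leave open whether every $\RepCt$ has an abelian envelope.

\medskip

\textbf{Structure of this paper.} Section 2 fixes the notation and states the known results we use. Section 3 is combinatorial and analyses the graphs just mentioned. Section 4 contains the proofs of the two theorems. In Section 5 we specialise to orthogonal and unitary easy quantum groups.

\section{Interpolating partition categories}

\subsection{Categories of coloured partitions}
We follow \cite{Fr17}. Fix a non-empty set of \emph{colours} with an involution $c\mapsto\bar c$. For words $v,w$ in the colours, $P(v,w)$ is the set of partitions of an upper row of points coloured by $v$ and a lower row coloured by $w$. A \emph{through-block} is a block meeting both rows. We write $p\ot q$ for horizontal concatenation and $p^*$ for the exchange of the rows. The composition $q\cdot p$ is obtained by placing $p$ above $q$ and discarding loops.

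A \emph{category of partitions} is a family of subsets $\cC(v,w)\subseteq P(v,w)$ which is closed under these operations and contains, for each $c$, the identity in $P(c,c)$ and the pair in $P(\emptyset,c\bar c)$. Uncoloured categories are the case of a single colour. Every category of partitions is also closed under
\begin{itemize}
\item \emph{rotation}, which moves an outermost point to the other row and conjugates its colour;
\item \emph{closing up} a word $v$ at the left or right end of both rows, that is, taking a partial trace;
\item \emph{reflection}, which reverses both rows and conjugates all colours.
\end{itemize}
By rotation, membership of $\sigma_c$, $\varphi_c$ or $\eta_c$ in $\cC$ does not change when $c$ is replaced by $\bar c$. This is not so for $\chi_c$. A rotation of $\eta_c$ exchanges the outer points of $c\bar cc$. A rotation of $\chi_c$ has upper row $1122$ and lower row $2211$, both coloured $c\bar cc\bar c$.

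We need five uncoloured categories: all partitions $P$, the non-crossing partitions $NC$, the pairings $P_2$, the non-crossing pairings $NC_2$, and the category $P_2^*$ of pairings which, in one-row form, join odd points to even points.

\subsection{Negligible morphisms}
Consider the category whose objects are the words and whose morphism spaces are $\CC\cC(v,w)$, with composition $qp=t^{m}\,q\cdot p$ when $m$ loops are discarded. Its Karoubi envelope is $\RepCt$. We extend $*$ linearly.

A morphism $f$ is \emph{negligible} if $\tr(gf)=0$ for all $g$. These morphisms form a tensor ideal $\cN$. By rotation, a tensor ideal is determined by the \emph{vectors} $f\in\CC\cC(\emptyset,w)$ it contains. Such a vector is negligible if and only if $p^*f=0$ for all $p\in\cC(\emptyset,w)$.

\begin{lemma}[{cf.\ \cite[Sec.~3.1]{FM22}}]\label{lem:criterion}
Nilpotent endomorphisms in $\RepCt$ have trace zero. The category $\RepCt$ is semisimple if and only if $\cN=0$.
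\end{lemma}

\begin{proof}
For $\uRep(P,t)$ the first statement is \cite[Lem.~3.4]{FM22}, and the general case follows by forgetting the colours. So the radical of every endomorphism algebra is negligible, and $\cN=0$ implies semisimplicity. Conversely, in a semisimple category a non-zero vector has a left inverse, so it is not negligible.
\end{proof}

The following is known, see \cite{De07}, \cite[Rem.~3.11, Prop.~3.12]{FM22} and the determinant formulae in \cite{BC10}. The Gram matrices of $P_2^*$ are those of Deligne's $\uRep(GL_t)$.

\begin{proposition}\label{prop:known}
For $\cD=P,\ NC,\ P_2,\ P_2^*,\ NC_2$, the category $\uRep(\cD,t)$ has a non-zero negligible vector if and only if $t$ lies in $\NN_0,\ \cS^2,\ \ZZ,\ \ZZ,\ \cS$, respectively.
\end{proposition}

\section{The graph of a projective partition}

Fix a category of partitions $\cC$. The parameter $t$ plays no role in this section. We call a colour $c$, or a point of that colour, \emph{thick} if $\varphi_c\in\cC$, and \emph{thin} otherwise. Composing with a rotation of $\varphi_c$, we can \emph{triple} a thick point, that is, replace it by three points coloured $c\bar cc$ in the same block.

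\subsection{Patterns}

\begin{definition}
A \emph{pattern} $X$ on a word $w$ is a partition of the points of $w$ in which every block is marked \emph{open} or \emph{closed}. The open blocks are called \emph{strands}, and they form the set $O(X)$. Let $\iota_X$ be the partition obtained by placing $X$ in the lower row and adding one uncoloured upper point to each strand. We call $X$ \emph{admissible} if $p_X:=\iota_X\cdot\iota_X^*$ lies in $\cC$.
\end{definition}

The $p_X$ are the projective partitions of \cite{FW16}. We have $\iota_X^*\cdot\iota_X=\id$. The \emph{lower pattern} of a partition is its restriction to the lower row, with the through-blocks marked open. For an interval $I$ of points, the pattern $X|_I$ consists of the non-empty sets $B\cap I$, for $B$ a block of $X$. Such a set is closed if and only if $B$ is closed and $B\subseteq I$.

\begin{lemma}\label{lem:basic}\leavevmode
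\begin{enumerate}
\item Lower patterns of partitions in $\cC$ are admissible. So are restrictions of admissible patterns to intervals.
\item If a block of a partition in $\cC$ has at least three points or contains a thick point, then all its points are thick.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $X$ is the lower pattern of $q$, then $p_X=q\cdot q^*$. Rotating the lower points of $p_X$ outside $I$ upwards gives a partition with lower pattern $X|_I$.

(ii) By tripling, we may assume that the block has at least three points. Let $x$ be one of them. Rotate the partition into the lower row so that $x$ comes first, with colour $c$, and let $y$ be the next point of the block. In the restriction $Y$ to $[x,y]$, the set $\{x,y\}$ is a strand. Write $p_Y\in\cC(cv,cv)$ and rotate its lower left point upwards to get $\rho\in\cC(\bar ccv,v)$. The first four upper points of $\rho\cdot(\id_{\bar cc}\ot\rho)$ are all joined to $y$. Closing up $v$ gives a four-block, so $c$ is thick.
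\end{proof}

Thus a strand of an admissible pattern either consists of thick points or is a single thin point. We call it thick or thin accordingly. For strands $i,j$ we write $i<j$ if all points of $i$ are to the left of all points of $j$.

\subsection{Moves}
We now consider partitions whose rows are indexed by sets of strands. The lower copy of a strand $i$ is denoted by $i'$.

\begin{definition}
A \emph{move} $X\to Y$ between arbitrary patterns is a partition $h$ with upper row $O(X)$ and lower row $O(Y)$ such that $g\cdot\iota_X=\iota_Y\cdot h$ for some $g\in\cC$. We write $M(X)$ for the set of moves $X\to X$.
\end{definition}

Compositions of moves are moves. If $X$ is admissible, then $h$ is a move if and only if $\iota_Y\cdot h\cdot\iota_X^*\in\cC$. In that case the monoid $M(X)$ is closed under $*$.

For distinct strands $i,j$, we define three \emph{elementary} partitions by listing the blocks in which they differ from the identity:
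\[
b_{ij}\colon\ \{i,j,i',j'\},\qquad \eps_i\colon\ \{i\},\{i'\},\qquad e_{ij}\colon\ \{i,j\},\{i',j'\}.
\]
For $r=b_{ij},\eps_i,e_{ij}$, let $rX$ be the pattern obtained by merging $i$ and $j$, by closing $i$, or by merging $i$ and $j$ and closing the result. Then $\iota_X\cdot r\cdot\iota_X^*=p_{rX}$. So for admissible $X$, we have $r\in M(X)$ if and only if $rX$ is admissible.

To compute compositions, we give the points labels from an infinite set. A partition relates an upper and a lower labelling if together they are constant on its blocks. This relation determines the partition, and $\cdot$ is the composition of relations. In this language, $b_{ij}$ \emph{tests} that $i$ and $j$ have equal labels, and $\eps_i$ \emph{resets} the label of $i$ to an arbitrary value. The partition $e_{ij}$ tests $i=j$ and then gives both strands an arbitrary common label.

An interval \emph{sees} $b_{ij}$ if it meets both $i$ and $j$. It sees $\eps_i$ or $e_{ij}$ if it contains the strands involved.

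\begin{lemma}[Locality]\label{lem:locality}
Let $Y$ be any pattern and $J$ an interval which sees the elementary partition $r$. If $r(Y|_J)$ is admissible, then $r\in M(Y)$. This applies in particular if $Y|_J=X|_I$ for an admissible pattern $X$, and $r$ corresponds to an elementary move of $X$ seen by $I$.
\end{lemma}

\begin{proof}
The partition $\id\ot p_{r(Y|_J)}\ot\id$ tests that the labels are constant on the blocks of $r(Y|_J)$ and resets its closed blocks. Each closed block of $Y|_J$ is an entire closed block of $Y$, whose label in $\iota_Y$ is arbitrary anyway. Since $J$ sees $r$, we get $(\id\ot p_{r(Y|_J)}\ot\id)\cdot\iota_Y=\iota_Y\cdot r$. For the last statement, $r(X|_I)=(rX)|_I$ is admissible by Lemma~\ref{lem:basic}.
\end{proof}

\begin{definition}
Let $X$ be admissible. A strand $i$ is \emph{loose} if $\eps_i\in M(X)$. Two thick strands $i,j$ are \emph{adjacent} if $b_{ij}\in M(X)$, and two thin strands $i,j$ are adjacent if $e_{ij}\in M(X)$. This defines the \emph{graph} of $X$. The moves named in this definition are the \emph{reductions} of $X$.
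\end{definition}

\begin{lemma}\label{lem:first}
Let $h\colon Z\to X$ be a move between admissible patterns with fewer than $|O(X)|$ through-blocks. Then $r\cdot h=h$ for some reduction $r$ of $X$.
\end{lemma}

\begin{proof}
The lower pattern $Y$ of $\iota_X\cdot h\cdot\iota_Z^*$ is admissible. It arises from $X$ by merging and closing strands, and $Y\neq X$. Let $I=[1,x]$ be the shortest initial interval with $Y|_I\neq X|_I$. By minimality, a block of $Y|_I$ not containing $x$ is a block of $X|_I$ with the same marking.

Suppose first that the blocks of $x$ in $X|_I$ and $Y|_I$ are the same set $i$. Closed blocks of $X$ are closed blocks of $Y$, so $i$ must be open in $X|_I$ and closed in $Y|_I$. Hence $i$ is an entire strand of $X$ and a closed block of $Y$, which gives $\eps_i\cdot h=h$. Moreover $Y|_I=\eps_i(X|_I)$, so $\eps_i\in M(X)$ by locality.

Otherwise, $x$ is the first point of a strand $j$ of $X$, and its block in $Y|_I$ is $(i\cap I)\cup\{x\}$ for one other strand $i$. If $x$ is thin, then by Lemma~\ref{lem:basic}(ii) both strands are thin points, and together they form a closed block of $Y$. So $e_{ij}\cdot h=h$ and $Y|_I=e_{ij}(X|_I)$, and $e_{ij}$ is a reduction. If $x$ is thick, then both strands are thick and $b_{ij}\cdot h=h$. Triple $x$ in $Y$ and restrict to the first $x$ points. The result is $b_{ij}(X|_I)$, so this pattern is admissible and $b_{ij}$ is a reduction.
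\end{proof}

To analyse the graph, we use auxiliary strands.

\begin{definition}
Fix a colour $c$ and a gap of $X$, between two points or at an end. The pattern $X_N$ is obtained by inserting new strands $a_1<\dots<a_N$, called \emph{registers}, into this gap. If $c$ is thick, each register consists of two points coloured $c\bar c$. If $c$ is thin, then $N$ is even and the registers are single points coloured $c,\bar c,c,\bar c,\dots$. By \emph{registers in front of a strand} we mean that the gap immediately precedes its first point, and that $c$ is the colour of this point.
\end{definition}

The pattern $X_N$ need not be admissible, but it is if $X$ is admissible and the gap is at the left end. Cups and caps give moves which create or delete registers. A thick register is created with an arbitrary label. Thin registers are created and deleted in consecutive pairs with equal labels.

\subsection{Thick strands}

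\begin{lemma}\label{lem:thick}
Let $\ell$ be a loose thick strand of an admissible pattern $X$, and let $c$ be the colour of its first point. Place registers in front of $\ell$.
\begin{enumerate}
\item For $N\geq1$, the monoid $M(X_N)$ contains $b_{a_N\ell}$, all $b_{ia_1}$ for neighbours $i<\ell$ of $\ell$, and all reductions of $X$ seen by the interval from the first point of $\ell$ to the right end.
\item If $\chi_c\in\cC$, then $M(X_N)$ contains $b_{ai}$ whenever $a$ is a register and $i$ is $\ell$ or a neighbour of $\ell$. Moreover, the neighbours of $\ell$ are pairwise adjacent.
\item If $\chi_c\notin\cC$, then $\ell$ has at most one neighbour $i$ with $i\not<\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The move $b_{a_N\ell}$ is given by a four-block. If $x$ is the position of the first point of $\ell$ in $X$, then $X|_{[1,x]}=X_N|_{[1,x]}$, with $a_1$ in the role of $\ell$. So locality gives $b_{ia_1}$. It also gives the last family, which includes $\eps_\ell$ and $b_{\ell i}$ for all neighbours $i\not<\ell$.

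(ii) Using $\chi_c$ we can permute the registers. So any register $a$ can be tested against $\ell$ and against any neighbour $i<\ell$. For a neighbour $i\not<\ell$, perform the following moves:
\begin{itemize}
\item create a register $\tilde a$ and test $\tilde a=\ell$;
\item reset $\ell$, then test $\ell=i$ and $a=\ell$;
\item reset $\ell$, test $\tilde a=\ell$, and delete $\tilde a$.
\end{itemize}
This restores the label of $\ell$, so the composition is $b_{ai}$. Now let $i,j$ be distinct neighbours of $\ell$. Starting from $X$, create a register, test it against $i$ and $j$, and delete it. This shows $b_{ij}\in M(X)$.

(iii) Suppose that $i,j\not<\ell$ are distinct neighbours. By locality we may restrict $X$ so that it begins with the first point of $\ell$. Then $X_2$ is admissible. Starting from $X_2$, perform the following moves:
\begin{itemize}
\item reset $\ell$, test $a_2=\ell=i$, and delete $a_2$;
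\item reset $\ell$, test $a_1=\ell=j$, and delete $a_1$;
\item reset $\ell$, create $a_1$, and test $a_1=\ell=i$;
\item reset $\ell$, create $a_2$, test $a_2=\ell=j$, and reset $\ell$.
\end{itemize}
Each test involves only the register next to $\ell$, so it is allowed by (i). The resulting move $h$ has the blocks $\{a_2,i,i',a_1'\}$, $\{a_1,j,j',a_2'\}$, $\{\ell\}$, $\{\ell'\}$ and is the identity elsewhere. Closing up the points of $X$ in $\iota_{X_2}\cdot h\cdot\iota_{X_2}^*\in\cC$ gives a rotation of $\chi_c$, a contradiction.
\end{proof}

A \emph{thick cluster} $K$ is a connected component of the subgraph induced on the loose thick strands. Let $\partial K$ be the set of strands outside $K$ which have a neighbour in $K$. These are thick and not loose. Call a strand $\ell$ \emph{linear} if it has at most one neighbour, or exactly two neighbours $i<\ell<j$.

\begin{lemma}\label{lem:dichotomy}
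For a thick cluster $K$, at least one of the following holds.
\begin{enumerate}
\item All strands in $K$ are linear.
\item $K\cup\partial K$ is a clique and, possibly after reflecting $X$, we have $\chi_c\in\cC$ for the colour $c$ of the leftmost point of $\bigcup K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a strand \emph{simplicial} if its neighbours are pairwise adjacent. If Lemma~\ref{lem:thick}(iii) applies to $\ell\in K$ both in $X$ and in its reflection, then $\ell$ is linear. Otherwise $\ell$ is simplicial by Lemma~\ref{lem:thick}(ii).

A non-simplicial $\ell\in K$ therefore has exactly two neighbours, and they are not adjacent. A simplicial neighbour of such an $\ell$ can have no neighbour other than $\ell$. So if $K$ contains a non-simplicial strand, then by connectedness every strand in $K$ is non-simplicial or has only one neighbour, and (i) holds.

Now let all strands in $K$ be simplicial. Adjacent simplicial vertices have the same closed neighbourhood, so $K\cup\partial K$ is a clique. Suppose that (ii) fails. If $|K|=1$, then (i) holds by the first paragraph. If $|K|\geq2$, apply Lemma~\ref{lem:thick}(iii) to the strand containing the leftmost point of $\bigcup K$. It shows that $|K|=2$ and that $\partial K$ lies to the left of $\bigcup K$. By reflection, $\partial K$ also lies to the right of $\bigcup K$. Hence $\partial K=\emptyset$, and (i) holds.
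\end{proof}

\subsection{Thin strands}
A \emph{thin cluster} $K$ is a connected component of the graph consisting of thin strands. We set $\partial K=\emptyset$ in this case. By locality, a thin strand of colour $c$ is loose if and only if $\sigma_c\in\cC$.

\begin{lemma}\label{lem:thin}
Let $K$ be a thin cluster of an admissible pattern $X$, and let $c$ be the colour of a strand in $K$.
\begin{enumerate}
\item Whether $\sigma_c\in\cC$, and whether $\eta_c\in\cC$, does not depend on the chosen strand.
\item If $\eta_c\notin\cC$, then $K$ is a path $k_1<\dots<k_m$.
\item If $\eta_c\in\cC$, then any two distinct strands of $K$ joined by a walk of odd length are adjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $i<j$ be adjacent, with colours $c,d$. Let $U$ be the restriction of $X$ to the word $v$ strictly between them. The projective partition of $(e_{ij}X)|_{[i,j]}$ lies in $\cC(cvd,cvd)$. Rotate its lower left point up and its upper right point down. We obtain a partition in $\cC(\bar ccv,vd\bar d)$ which is $p_U$ on $v$ and joins the other two upper points, in order, to the other two lower points. Applying it three times to $\eta_{\bar c}\ot\id_v$ gives $p_U\ot\eta_d$, and closing up $v$ gives $\eta_d$. So $\eta_c\in\cC$ implies $\eta_d\in\cC$. One application does the same for $\sigma$. The converse implications follow by reflection.

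(ii) By reflection, it suffices to show that no $j\in K$ has two neighbours $i,k$ on its right. Suppose it does. We may assume that $j$ has colour $c$ and, by restricting, that $X$ is a pattern on $cv$ with first point $j$. Rotating the lower left point of $p_{e_{ji}X}$ upwards gives $\rho_i\in\cC(\bar ccv,v)$. It joins its first point to the lower copy of $i$ and its second point to the upper copy. Define $\rho_k$ likewise. Closing up $v$ in
\[
\rho_i\cdot(\id\ot\rho_k)\cdot(\id\ot\rho_i)\cdot(\id\ot\rho_k)\in\cC((\bar cc)^4v,v)
\]
gives the pairing $\{1,6\},\{2,5\},\{3,8\},\{4,7\}$. Contracting the points $2$ and $3$ gives $\eta_{\bar c}^*$, a contradiction.

(iii) Let $i,k$ be distinct neighbours of $j\in K$, and place two registers in front of $j$. By (i), the transposition of $a_1$ and $j$ is a move of $X_2$. Locality gives $e_{a_1i}\in M(X_2)$ if $i<j$, and $e_{ji}\in M(X_2)$ if $j<i$. Conjugating in the second case, we get $e_{a_1i}\in M(X_2)$ in both. The same holds for $k$. Now create the two registers, apply $e_{a_1i}$ and then $e_{a_1k}$, and delete the registers. This exchanges the labels of $i$ and $k$. So the transposition $(i\,k)$ lies in $M(X)$.

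It follows that $M(X)$ contains the transposition of any two strands of $K$ joined by a walk of even length. Permutations in $M(X)$ are automorphisms of the graph. Consider a walk $i,j,\dots,k$ of odd length with $k\neq i,j$. Then $(j\,k)\in M(X)$ maps the edge $\{i,j\}$ to $\{i,k\}$.
\end{proof}

\section{Negligible morphisms and semisimplicity}

\subsection{The category attached to a colour}
Let $p$ be an uncoloured partition. For a thick colour $c$, let $p^c$ be obtained by replacing each point by two points coloured $c\bar c$ in the same block. This doubling respects tensor products, involution, composition and the number of loops. For a thin colour $c$ and $p\in P(0,2k)$, let $p^c$ be $p$ coloured by $(c\bar c)^k$.

\begin{lemma}\label{lem:local}
Consider the one-row partitions $p$ with $p^c\in\cC$, where for thin $c$ we only allow pairings. They are the one-row partitions of an uncoloured category $\cD_c$, which is as listed in Table~\ref{table}.
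\end{lemma}

\begin{proof}
For thick $c$, the set of all $p$ with $p^c\in\cC$ is an uncoloured category containing the singleton and the four-block. The only such categories are $NC$ and $P$, see \cite{We13} or \cite[Rem.~2.4]{FM22}. They are distinguished by $\chi_c=(1212)^c$.

Let $c$ be thin. All non-crossing pairings occur. Assume $\eta_c\notin\cC$, and consider the pattern on $(c\bar c)^k$ in which every point is a strand. Consecutive points are adjacent, and by Lemma~\ref{lem:thin}(ii) no others are. By Lemma~\ref{lem:first} with $Z$ empty, every non-empty pairing $p^c\in\cC$ pairs two consecutive points. Removing them and using induction shows that $p$ is non-crossing.

Assume $\eta_c\in\cC$. Then we can permute the odd points arbitrarily, and likewise the even points. The orbit of a pairing is determined by its number of pairs of two odd points. So all of $P_2^*$ occurs. If any other pairing occurs, then so does one of the form $1212\ot q$. Capping off $q$ gives $1212$, and tensor products then reach every orbit.
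\end{proof}

\begin{definition}\label{def:local}
Let $t\neq0$ and $p\in\cD_c(0,N)$. If $c$ is thin and $\sigma_c\in\cC$, set
\[
t_c=t-1,\qquad \Phi_c(p)=\prod_{i=1}^N(1-t^{-1}\eps_i)\,p^c .
\]
In all other cases, set $t_c=t$ and $\Phi_c(p)=p^c$. We extend $\Phi_c$ linearly.
\end{definition}

The idempotent $\theta=1-t^{-1}\eps$ on one point kills singletons, slides along cups and caps, and has trace $t-1$. Hence pairings with $\theta$ on every string compose with loop value $t-1$.

\begin{lemma}\label{lem:Phi}
The map $\Phi_c$ is injective, and it sends negligible vectors of $\uRep(\cD_c,t_c)$ to negligible vectors of $\RepCt$.
\end{lemma}

\begin{proof}
Injectivity is clear if $t_c=t$. Otherwise it holds because $\Phi_c(p)-p^c$ only involves partitions with singletons.

Let $f$ be negligible, and let $q\in\cC$ be a one-row partition on the same word as $\Phi_c(f)$. If $c$ is thick, then $\id^c\cdot q=q_1^c$ for some $q_1\in\cD_c$, and $q^*\Phi_c(f)=q_1^*f=0$. Let $c$ be thin, so that the blocks of $q$ have at most two points. If $q$ has a singleton, then $\sigma_c\in\cC$ by restriction, and $\theta$ kills this singleton. Otherwise $q=q_1^c$ with $q_1\in\cD_c$, and $q^*\Phi_c(f)$ is $q_1^*f$ computed with loop value $t_c$, which is zero.
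\end{proof}

\subsection{The monoid of a cluster}
Let $K$ be a thick or thin cluster of an admissible pattern $X$. Its \emph{terminals} are the points $k$ and $k'$ for $k\in K$, and the sets $\{i,i'\}$ for $i\in\partial K$. We denote the latter simply by $i$. There are $N=2|K|+|\partial K|$ terminals.

Given a numbering of the terminals, let $\kappa$ be the partition from $O(X_N)$ to $O(X)$ which joins $a_s$ to the $s$-th terminal and is the identity on the strands of $X$ outside $K\cup\partial K$. For $p\in P(0,N)$, set
\[
[p]=\kappa\cdot(p\ot\id),
\]
where $p$ is placed on the registers. So $[p]$ connects the terminals as prescribed by $p$. The next result is the main step.

\begin{proposition}\label{prop:cluster}
One can choose the gap, the colour $c$ and the numbering such that the following hold.
\begin{enumerate}
\item If $K$ is thick, so is $c$. If $K$ is thin, then $c$ is the colour of a strand in $K$.
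\item The partition $\kappa$ is a move $X_N\to X$.
\item The set $M_K=\{[p]\mid p\in\cD_c(0,N)\}$ is a submonoid of $M(X)$ closed under $*$. It contains all reductions involving a strand of $K$, except for the $\eps_k$ when $K$ is thin.
\end{enumerate}
\end{proposition}

\begin{proof}
The statement is invariant under reflection, so we reflect $X$ if Lemma~\ref{lem:dichotomy} requires it. Let $k_1\in K$ contain the leftmost point of $\bigcup K$, and place the registers in front of $k_1$. Then (i) holds. Inserting $p^c\in\cC$ into the gap is a move $X\to X_N$, so (ii) implies $M_K\subseteq M(X)$. For thick $K$, Lemma~\ref{lem:thick}(i) allows us to reset any strand of $K$ in the presence of registers.

\emph{Case 1: $K$ is thick and satisfies Lemma~\ref{lem:dichotomy}(ii).} Take any numbering. By Lemma~\ref{lem:thick}(ii), any register can be tested against any strand of $K\cup\partial K$. Test the registers belonging to $\partial K$ and to the upper terminals against their strands. Then reset all of $K$, test the remaining registers against their strands, and delete all registers. This gives $\kappa$. Since $\cD_c=P$, (iii) is clear.

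\emph{Case 2: $K$ is thick and all its strands are linear.} No strand of $K$ is $<k_1$. Following neighbours from $k_1$, linearity shows that the edges meeting $K$ form a path
\[
k_0,k_1,\dots,k_m,k_{m+1},\qquad K=\{k_1,\dots,k_m\},
\]
with $k_0<k_1$ and $k_j\not<k_1$ for $j\geq1$. Either of $k_0,k_{m+1}\in\partial K$ may be absent, and we then omit the step concerning it. Number the terminals in the order
\[
k_0,\ k_1',\dots,k_m',\ k_{m+1},\ k_m,\dots,k_1 .
\]
Write $a$ for the rightmost remaining register. By Lemma~\ref{lem:thick}(i), the following are moves:
\begin{itemize}
\item test $k_0=a_1$ and delete $a_1$;
\item for $j=1,\dots,m+1$: reset $k_1,\dots,k_{j-1}$, test $a=k_1=\dots=k_j$, and delete $a$;
\item for $j=m,\dots,1$: reset $k_1,\dots,k_j$, test $a=k_1=\dots=k_j$, and delete $a$.
\end{itemize}
Their composition is $\kappa$. The numbering runs around the boundary of a rectangle. So $M_K$ consists either of all partitions of the terminals, or of those which are non-crossing in the order of the path. Both sets satisfy (iii).

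\emph{Case 3: $K$ is thin and $\eta_c\notin\cC$.} By Lemma~\ref{lem:thin}(ii), $K$ is a path $k_1<\dots<k_m$. Number the terminals as in Case 2. By locality, $e_{ij}\in M(X_N)$ for consecutive members $i,j$ of the list $a_1,\dots,a_N,k_1,\dots,k_m$. These generate the Temperley--Lieb monoid of all non-crossing pairings on this list. Since $\kappa$ is non-crossing, it is such a pairing followed by caps on the registers, so it is a move. Here $M_K$ is the Temperley--Lieb monoid of the path, which satisfies (iii).

\emph{Case 4: $K$ is thin and $\eta_c\in\cC$.} Let $Y$ be the restriction of $X$ to the interval from $k_1$ to the right end. Then $Y_N$ is admissible. Its graph contains all edges of $K$ and the path $a_{N-1},a_N,k_1$. By Lemma~\ref{lem:thin}(iii), any given $k\in K$ is adjacent to some $a\in\{a_{N-1},a_N\}$. Applying $e_{ak}$ and deleting these two registers joins one of them to $k$ and the other to $k'$. Repeat this for all $k\in K$. We obtain $\kappa$ for a numbering in which $k$ and $k'$ always have numbers of opposite parity. By locality, the same steps are moves for $X$, which proves (ii).

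If $\cD_c=P_2$, then $M_K$ is a Brauer monoid, and if $\cD_c=P_2^*$, it is a walled Brauer monoid. Both are closed under $*$. Finally, let $i,j\in K$ be adjacent, and write $e_{ij}=[p]$. The partition $\iota_Y\cdot e_{ij}\cdot\kappa\cdot\iota_{Y_N}^*$ lies in $\cC$, and closing up the points of $Y$ gives $(p^c)^*$. Hence $p\in\cD_c$ and $e_{ij}\in M_K$.
\end{proof}

\subsection{Proofs of the main theorems}
Let $t\neq0$, and let $\cI$ be the tensor ideal generated by all $\Phi_c(f)$ with $f$ negligible in $\uRep(\cD_c,t_c)$. For an admissible pattern $X$, let $B=\CC M(X)$ be the algebra with loop value $t$. Note that $\iota_X^*\iota_X$ is a power of $t$ times the identity. So
\[
I_X=\{b\in B\mid \iota_Xb\,\iota_X^*\in\cI\}
\]
is an ideal of $B$. Let $J\subset B$ be the ideal spanned by the moves which are not permutations. By Lemma~\ref{lem:first} and the involution,
\begin{equation}\label{eq:J}
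J=\sum_r rB=\sum_r Br,
\end{equation}
where $r$ runs through the reductions of $X$.

\begin{proposition}\label{prop:E}
There is an element $E\in1+J$ such that $Er\in I_X$ for all reductions $r$ of $X$.
\end{proposition}

\begin{proof}
We first construct, for each cluster $K$, an element $E_K\in1+J$ which has this property for the reductions involving a strand of $K$. Make the choices of Proposition~\ref{prop:cluster}. Set $\Theta=\prod_{k\in K}(1-t^{-1}\eps_k)$ if $t_c=t-1$, and $\Theta=1$ otherwise. By Lemma~\ref{lem:thin}(i), all strands of a thin cluster are loose in the first case, and none is in the second. In particular, $\Theta\in1+J$.

There is $g\in\cC$ with $g\,\iota_{X_N}=t^m\iota_X\kappa$ for some $m$. No loops occur in the definition of $[p]$. So for every $p\in P(0,N)$,
\[
g\,(\id\ot p^c\ot\id)\,p_X=t^m\,\iota_X[p]\,\iota_X^* .
\]
By linearity, $g(\id\ot\Phi_c(f)\ot\id)p_X=t^m\iota_X\Theta[f]\Theta\,\iota_X^*$ for $f\in\CC\cD_c(0,N)$. Therefore
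\begin{equation}\label{eq:transfer}
\Theta[f]\Theta\in I_X\quad\text{if $f$ is negligible in }\uRep(\cD_c,t_c).
\end{equation}

Let $A=\CC M_K$ be the algebra with loop value $t_c$, viewed as a subalgebra of the partition algebra on $K\cup\partial K$. The map $A\to B$, $b\mapsto\Theta b\Theta$, is multiplicative. In $A$ we have $\tr([p]^*[q])=p^*q$, since both sides are $t_c$ raised to the number of blocks of the finest common coarsening of $p$ and $q$. If $[f]\in\rad A$, then $[p]^*[f]$ is nilpotent for all $p\in\cD_c(0,N)$, so $f$ is negligible by Lemma~\ref{lem:criterion}. Thus \eqref{eq:transfer} gives $\Theta(\rad A)\Theta\subseteq I_X$.

Let $J_K\subset A$ be the ideal spanned by the non-permutations. Its image in the semisimple algebra $A/\rad A$ has a unit. So there is $u\in J_K$ with $(1-u)J_K\subseteq\rad A$. Set
\[
E_K=\Theta(1-u)\Theta\in1+J .
\]
Then $E_Kr\Theta\in I_X$ for all reductions $r\in M_K$. If $\Theta=1$, this is what we need.

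Otherwise $K$ is thin and loose, and $E_K\eps_k=0$ for $k\in K$. For adjacent $i,j\in K$ we have $e_{ij}\Theta e_{ij}=(t-1)\Theta'e_{ij}$, where $\Theta'$ omits the factors for $i$ and $j$. As $E_K\Theta'=E_K$, we get
\[
(t-1)E_Ke_{ij}=(E_Ke_{ij}\Theta)e_{ij}\in I_X .
\]
This suffices if $t\neq1$. If $t=1$, then $t_c=0$, every $f\in\CC\cD_c(0,N)$ is negligible, and $E_K\in I_X$ by \eqref{eq:transfer}.

The reductions not yet covered are the $b_{ij}$ for which neither strand is loose. For these, $1-b_{ij}\in1+J$ satisfies $(1-b_{ij})b_{ij}=0$. All these elements and all $E_K$ commute. Indeed, two of them can only share strands which are thick and not loose, and every partition occurring in them joins such a strand $i$ to $i'$. Their product is the required element $E$.
\end{proof}

\begin{theorem}\label{thm:negligible}
For every category of partitions $\cC$ and every $t\neq0$, we have $\cN=\cI$.
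\end{theorem}

\begin{proof}
Lemma~\ref{lem:Phi} gives $\cI\subseteq\cN$. Suppose that some negligible vector $f$ does not lie in $\cI$. We can write $f=\iota_Xf_0$ with $X$ admissible, for instance by making every point a strand. Choose $f$ and $X$ such that $|O(X)|$ is minimal. The map $h\mapsto\iota_Xh$ sends distinct partitions to distinct partitions. So $f_0$ is a linear combination of partitions $h$ with $\iota_Xh\in\cC$, that is, of moves from the empty pattern to $X$.

If $X$ has no strands, then $f$ is a non-zero multiple of $\iota_X\in\cC$. Then $\iota_X^*f\neq0$, which is impossible. So $X$ has a strand. Let $E$ be as in Proposition~\ref{prop:E}.

For a reduction $r$, the vector $p_{rX}f$ is negligible and factors through $\iota_{rX}$. Since $rX$ is admissible and has fewer strands, this vector lies in $\cI$. It equals $\iota_Xrf_0$ up to a power of $t$. As $1-E\in J$, equation \eqref{eq:J} gives $\iota_X(1-E)f_0\in\cI$.

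On the other hand, by Lemma~\ref{lem:first}, each $h$ occurring in $f_0$ satisfies $r\cdot h=h$ for some reduction $r$. Up to a power of $t$, the vector $\iota_XEh$ then equals $(\iota_XEr\iota_X^*)(\iota_Xh)$, which lies in $\cI$. So $\iota_XEf_0\in\cI$. Adding the two parts gives $f\in\cI$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:semisimple}
For every category of partitions $\cC$, the category $\RepCt$ is semisimple if and only if $t\notin\Sigma(\cC)$.
\end{theorem}

\begin{proof}
For $t=0$, the pair on $c\bar c$ is negligible. Also $0\in\Sigma_c$ for every $c$, since $0,-1\in\cS$. Let $t\neq0$. By Theorem~\ref{thm:negligible} and the injectivity of $\Phi_c$, we have $\cN=0$ if and only if no $\uRep(\cD_c,t_c)$ has a non-zero negligible vector. By Proposition~\ref{prop:known}, this means $t\notin\Sigma_c$ for all $c$. Now apply Lemma~\ref{lem:criterion}.
\end{proof}

\begin{remark}
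For $t\notin\Sigma(\cC)$ we have $EJ=0=JE^*$, hence $E=EE^*=E^*$. So $1-E$ is the unit of $J$, and $E$ is a central idempotent. The algebra $EB$ is isomorphic to the group algebra of the group $S(X)$ of permutations in $M(X)$. Thus the idempotent lifts which define the indecomposable objects in \cite[Thm.~1.2]{FM22} can be taken to be $Ee$, for primitive idempotents $e\in\CC S(X)$.
\end{remark}

\section{Consequences for easy quantum groups}

\subsection{The orthogonal case}
For uncoloured categories we omit the index $c$. Recall the partitions $\pi_k=1\cdots k\,k\cdots1\,1\cdots k\,k\cdots1$ of \cite{RW16}.

\begin{corollary}\label{cor:orthogonal}
For an uncoloured category of partitions $\cC$, the set of non-semisimple parameters is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l||c|c|}
\hline
& $\cC\not\subseteq NC$ & $\cC\subseteq NC$\\ \hline\hline
$\varphi\in\cC$ & $\NN_0$ & $\cS^2$\\ \hline
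$\varphi\notin\cC$, $\sigma\in\cC$ & $\ZZ$ & $1+\cS$\\ \hline
$\varphi,\sigma\notin\cC$ & $\ZZ$ & $\cS$\\ \hline
\end{tabular}
\end{center}
In particular, it is $\NN_0$ for $\langle\pi_k\rangle$, $k\geq2$, and for $\langle\pi_k\mid k\in\NN\rangle$.
\end{corollary}

\begin{proof}
If $\cC\subseteq NC$, then $\eta,\chi\notin\cC$. Let $\cC\not\subseteq NC$. By the classification \cite{We13,RW16}, $\varphi\notin\cC$ implies $\eta\in\cC$, while $\varphi\in\cC$ implies that $\cC$ is group-theoretical or contains $\pi_2$. In the last two cases $\chi\in\cC$, since $\chi$ is a coarsening of $11223344$ and a rotation of $\pi_2$.
\end{proof}

\subsection{Linear relations between partition maps}
Let $n\geq1$. Each partition $p$ defines a linear map $T_p$ between tensor powers of $\CC^n$, whose matrix entry is $1$ if the indices are constant on the blocks of $p$, and $0$ otherwise. For $p\in\cC$, these maps span the intertwiner spaces of the associated quantum group \cite{BS09,Fr17}. For one-row partitions, the inner product of $T_p$ and $T_q$ is $p^*q$ at $t=n$. So the kernel of $T$ is the ideal $\cN$ of $\uRep(\cC,n)$, and Theorem~\ref{thm:negligible} gives generators for it. We spell out two cases.

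\begin{corollary}\label{cor:independent}\leavevmode
\begin{enumerate}
\item The maps $T_p$, $p\in\cC(v,w)$, are linearly independent for all $v,w$ if and only if $n\notin\Sigma(\cC)$. For $n\geq4$, this holds if and only if $\cC$ contains none of the partitions $\eta_c$ and $\chi_c$.
\item If $\chi_c\in\cC$ for all $c$, then the kernel of $T$ is the tensor ideal generated by the elements $y^c$, where $y=\prod_{1\leq i<j\leq n+1}(1-b_{ij})$.
\end{enumerate}
\end{corollary}

\begin{proof}
Contracting two pairs of points in $\chi_c$ gives $\varphi_c$. Conversely, if $\varphi_c,\eta_c\in\cC$, then permuting the odd and the even points of $\varphi_c\ot\varphi_c$ gives $\chi_c\in\cC$. Now (i) follows from Theorem~\ref{thm:semisimple}, as all elements of $\cS$, $1+\cS$ and $\cS^2$ are smaller than $4$.

For (ii), note that $T(y^c)=0$. The negligible vectors of $\uRep(P,n)$ are spanned by the vectors $x_p$ for partitions $p$ with more than $n$ blocks \cite[Rem.~3.22]{CO11}. Here $x_p$ is obtained by applying $\prod_{i<j}(1-b_{ij})$ to the blocks of $p$, so it factors through $y\ot\id$. Hence $\Phi_c(x_p)$ lies in the ideal generated by $y^c$, and Theorem~\ref{thm:negligible} applies.
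\end{proof}

\subsection{The unitary case}
Let the colours be $\circ$ and $\bullet=\bar\circ$. A \emph{magic unitary} is a square matrix of projections in a unital $C^*$-algebra whose rows and columns sum to $1$. Let $u$ be a matrix of partial isometries such that $(u_{ij}u_{ij}^*)$ and $(u_{ij}^*u_{ij})$ are magic unitaries. Then $u^\circ=u$ and $u^\bullet=(u_{ij}^*)$ are unitary. The partitions $p$ for which $T_p$ intertwines the corresponding tensor products form a category $\cC_u$.

Since $u_{ij}u_{kj}^*=\delta_{ik}u_{ij}u_{ij}^*$, a doubled one-row partition $p^\circ$ lies in $\cC_u$ exactly when $T_p$ is an intertwiner for $(u_{ij}u_{ij}^*)$. Hence $\varphi_\circ\in\cC_u$, and $\chi_\circ\in\cC_u$ if and only if the projections $u_{ij}u_{ij}^*$ commute. Likewise, $\chi_\bullet\in\cC_u$ if and only if the projections $u_{ij}^*u_{ij}$ commute.

\begin{corollary}\label{cor:unitary}
The sets $\Sigma(\cC)$ for categories of partitions over $\{\circ,\bullet\}$ are exactly
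\[
\cS,\quad 1+\cS,\quad \ZZ,\quad \cS^2,\quad \NN_0,\quad \NN_0\cup\cS^2 .
\]
\end{corollary}

\begin{proof}
We have $\Sigma_\circ=\Sigma_\bullet$ unless $\cC$ contains exactly one of $\chi_\circ$ and $\chi_\bullet$, which gives the last set. The first five sets arise from uncoloured categories by allowing all colourings. For the sixth, let $v_1,\dots,v_4$ be an orthonormal basis of $\CC^4$, let $v_\pm=(v_1\pm v_2)/\sqrt2$, and set
\[
(\xi_{ij})=\begin{pmatrix}v_1&v_2&v_3&v_4\\ v_2&v_1&v_4&v_3\\ v_3&v_4&v_+&v_-\\ v_4&v_3&v_-&v_+\end{pmatrix},
\qquad u_{ij}=v_{i+j}\,\xi_{ij}^*\in M_4(\CC),
\]
with indices modulo $4$. The range projections and the source projections both form magic unitaries. The former commute and the latter do not. So $\chi_\circ\in\cC_u$ and $\chi_\bullet\notin\cC_u$.
\end{proof}

Finally, let $\pi_{\circ^k}$ be $\pi_k$ coloured by $\circ^k\bullet^k\circ^k\bullet^k$. For $1\leq l\leq\infty$, let $\cC_l$ be the category generated by the $\pi_{\circ^k}$ with $k\leq l$. The corresponding quantum groups $H_n^{[l]+}$ belong to a class found by Mang \cite{Ma22}. Freslon, Gerontogiannis and Skalski \cite{FGS26} identified them with their Ariadne quantum groups for the Cuntz algebra, the case $l=\infty$ being its quantum isometry group. They left open whether the associated partition maps are linearly independent.

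\begin{corollary}\label{cor:ariadne}
For $1\leq l\leq\infty$, we have $\Sigma(\cC_l)=\cS^2$. The maps $T_p$, $p\in\cC_l(v,w)$, are linearly independent for all $v,w$ if and only if $n\geq4$.
\end{corollary}

\begin{proof}
Let $(q_{ij})$ be a magic unitary over $M_4(\CC)$ whose entries do not all commute, as in the previous proof. Consider the crossed product $M_4(\CC)^{\ot\ZZ}\rtimes\ZZ$, with the unitary $s$ implementing the shift. Set $u_{ij}=q_{ij}^{(0)}s$, where the superscript indicates the tensor factor. Then
\[
u_{i_1j_1}\cdots u_{i_kj_k}=q^{(0)}_{i_1j_1}\cdots q^{(k-1)}_{i_kj_k}\,s^k .
\]
The coefficients of $s^k$ form a magic unitary indexed by multi-indices. The relation given by $\pi_{\circ^k}$ is the four-block relation for this matrix of products, so it holds. Thus $\cC_l\subseteq\cC_u$. Neither the range projections nor the source projections of the $u_{ij}$ commute, so $\chi_\circ,\chi_\bullet\notin\cC_l$. As $\varphi_\circ=\pi_\circ\in\cC_l$, we get $\Sigma(\cC_l)=\cS^2$. The positive integers in $\cS^2$ are $1$, $2$ and $3$.
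\end{proof}

\end{document}
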